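\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\dy}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Duffing-like evolution equations with a free end, and the critical exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order evolution equations of Duffing type whose nonlinear term does not take values in the basic Hilbert space. The model is an extensible beam with a free end. There the boundary conditions are nonlinear, and even the uniqueness of finite energy solutions was unknown.

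We measure the strength of the nonlinearity by an exponent $\theta$, equal to $1/2$ for the beam. For $\theta\leq 2/3$ we prove well-posedness in the energy space. We also show that under a small force every solution settles near one stationary point, and that solutions near the same point are asymptotic to each other. For the beam we obtain in addition strong solutions and a finite dimensional attractor.

The exponent $2/3$ is optimal. For every larger $\theta$ there is an equation of Duffing type in which arbitrarily small periodic forces generate a continuum of solutions with the same initial data, no two of them asymptotic.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35L90, 35A02, 35B40, 35B41, 74K10.
\end{abstract}

\section{Introduction}

The starting point of this paper is the extensible beam equation
\begin{equation}
u_{tt}+\delta u_{t}+u_{xxxx}+\left(\lambda-\int_{0}^{1}u_{x}^{2}\,dx\right)u_{xx}=f(t,x)-\beta u_{x},
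\qquad x\in(0,1),
\label{beam}
\end{equation}
with damping coefficient $\delta$, axial load $\lambda$, and transverse force $f$. It serves as a model
\begin{itemize}
\item when $\beta=0$, for a shaken buckled beam~\cite{HM} and for the magneto-elastic cantilever of Moon and Holmes~\cite{MH} (see~\cite{GGH1}),
\item when $\beta\neq 0$, for the flutter of a beam in an axial flow~\cite{HTW}.
\end{itemize}
The difficulty of the problem depends on what happens at the two ends.

\step{Hinged or clamped ends}

Here the nonlinear term is locally Lipschitz from the energy space to $L^{2}$, and the Cauchy problem is classical~\cite{Ball}. Ghisi, Gobbino and Haraux studied the case $\beta=0$, $\delta>0$ through the abstract equation
\begin{equation}
u''+\delta u'+B^{2}u-\lambda Au+|A^{1/2}u|^{2}Au=f(t),
\label{duffing}
\end{equation}
with $\lambda$ between the first two buckling loads. They proved that, if $f$ is eventually small, then each solution ends up near one of three equilibria, and solutions near the same equilibrium are asymptotic to each other. The case $A=B$ (hinged ends) is treated in~\cite{GGH1}. Non-commuting operators with $|Au|\leq C|Bu|$ (clamped ends) are treated in~\cite{GGH2}.

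\step{The free end}

For a cantilever the natural boundary conditions are
\begin{equation}
u=u_{x}=0\ \text{ at }x=0,
\qquad
u_{xx}=u_{xxx}+\left(\lambda-\int_{0}^{1}u_{x}^{2}\,dx\right)u_{x}=0\ \text{ at }x=1.
\label{bc}
\end{equation}
This case is left open in~\cite{GGH2}, where the need for a separate theory is pointed out. The obstruction is that now
$$\langle Au,\varphi\rangle=\int_{0}^{1}u_{x}\varphi_{x}\,dx=-\int_{0}^{1}u_{xx}\varphi\,dx+u_{x}(1)\varphi(1),$$
so that $Au$ contains a Dirac mass. The usual energy estimate for the difference of two solutions then involves the velocity of the tip, which the energy does not control.

Known results avoid this term by adding boundary damping~\cite{Ma,GW} or rotational inertia. With rotational inertia, Howell, Toundykov and Webster~\cite{HTW} proved well-posedness and the existence of a global attractor. For (\ref{beam})--(\ref{bc}) itself they obtained weak solutions, with no claim of uniqueness, continuous dependence, or an attractor. The existence of strong solutions is listed as open in~\cite{HHWW}. To our knowledge these questions have remained unanswered. We answer all of them in Theorem~\ref{thm:beam}.

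\step{The critical exponent}

The cantilever satisfies
\begin{equation}
|A^{1/2}u|\leq C|B^{\theta}u|
\label{form}
\end{equation}
with $\theta=1/2$, although $A$ does not map $D(B)$ into $L^{2}$. Our main result identifies exactly how far one can go under the sole condition (\ref{form}), for $B$ with compact inverse.
\begin{itemize}
\item If $\theta\leq 2/3$, equation (\ref{duffing}) is well posed in the energy space. The asymptotic picture of~\cite{GGH1,GGH2} holds whenever the equilibria are nondegenerate, with solutions approaching each other in the energy norm if $\theta\leq 1/2$, and in a weaker norm otherwise. Both results hold for general potentials.
\item If $\theta>2/3$, both uniqueness and the asymptotic picture can fail for (\ref{duffing}), even when $\lambda=0$ and the force is arbitrarily small.
\end{itemize}

The main tool is a sum of modified energies, one for each dyadic frequency, built from resolvents of linearized operators. No commutation is required. The counterexample uses a resonance among three modes, whose strength at frequency $\omega$ is proportional to $\omega^{3\theta-2}$.

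Several ideas come from earlier work. Regularizing a coefficient at a scale that depends on the frequency goes back to~\cite{CDS}. Proving uniqueness in a weaker norm is due to Sedenko~\cite{Sed}, and deducing the energy identity from uniqueness and reversibility to Koch and Lasiecka~\cite{KL}. Our Lyapunov function combines those of~\cite{HJ} and~\cite{GGH2}. It replaces the perturbation theory of gradient systems~\cite{CLRS}, which requires a smooth nonlinearity on the phase space. Passing a solution through infinitely many modes in finite time is the scheme of the linear counterexamples in~\cite{Plis,CJS}. A nonlinear cascade, leading to blow-up for a forced Kirchhoff equation, appears in~\cite{GG}.

\step{Structure of the paper}

Section~\ref{sec:statements} contains the statements, and section~\ref{sec:aux} three auxiliary results. In section~\ref{sec:linear} we prove the key linear estimate. Sections~\ref{sec:wp} and~\ref{sec:long} deal with well-posedness and with long time behavior. The counterexample is constructed in section~\ref{sec:counter}, and the cantilever is discussed in section~\ref{sec:concrete}.

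\section{Statements}\label{sec:statements}

Let $H$ be a real Hilbert space with norm $|\cdot|$, and let $B\geq 1$ be a self-adjoint operator with compact inverse. (Any positive lower bound can be made equal to~1 by rescaling time.) For $\alpha\geq 0$ we set $V_{\alpha}:=D(B^{\alpha})$, and we denote its dual by $V_{-\alpha}$. For all real $\alpha$ we write
$$|u|_{\alpha}:=|B^{\alpha}u|,
\qquad
\|(u,v)\|_{\alpha}:=\left(|u|_{\alpha}^{2}+|v|_{\alpha-1}^{2}\right)^{1/2}.$$
Thus $\|\cdot\|_{1}$ is the norm of the energy space $V_{1}\times H$. Bilinear forms on $V_{1}$ are identified with operators from $V_{1}$ to $V_{-1}$. We denote by $P_{\mu}$ the orthogonal projection onto the span of the eigenvectors of $B$ with eigenvalue at most $\mu$.

\begin{defn}[Order of a potential]
A function $\Phi:V_{1}\to[0,+\infty)$ of class $C^{3}$ has \emph{order $\theta$} if for every $R$ there exists $C_{R}$ such that
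$$\left|D^{j}\Phi(u)[h_{1},\ldots,h_{j}]\right|\leq C_{R}|h_{1}|_{\theta}\cdots|h_{j}|_{\theta}$$
for $j=1,2,3$, all $u$ with $|u|_{1}\leq R$, and all $h_{i}\in V_{1}$.
\end{defn}

A potential of order $\theta$ also has every larger order. We consider the equation
\begin{equation}
u''+\delta u'+B^{2}u+D\Phi(u)=Ku+f(t).
\label{eq}
\end{equation}
Equation (\ref{duffing}) corresponds to $K=0$ and $\Phi(u)=\frac14(|A^{1/2}u|^{2}-\lambda)^{2}$, which has order $\theta$ when (\ref{form}) holds. The potential energy and the total energy are
$$\E(u):=\tfrac12|u|_{1}^{2}+\Phi(u),
\qquad
E(u,v):=\tfrac12|v|^{2}+\E(u).$$

The \emph{standard assumptions} are the following:
\begin{itemize}
\item $\Phi$ has order $\theta\in[1/2,2/3]$, and $s:=2-2\theta$ (so that $\theta\leq s\leq 1$),
\item $K:V_{\theta}\to H$ is linear and bounded, and $\delta$ is a real number,
\item $f:\re\to H$ is continuous.
\end{itemize}

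A \emph{weak solution} is a function with $(u,u')\in L^{\infty}_{loc}(V_{1}\times H)$ that solves (\ref{eq}) as a distribution with values in $V_{-1}$. Then $u''\in L^{\infty}_{loc}(V_{-1})$, and $(u,u')$ is weakly continuous in $V_{1}\times H$.

\step{Well-posedness}

The first result requires no damping.

\begin{thm}[Well-posedness up to order $2/3$]\label{thm:wp}
Under the standard assumptions the following statements hold.
\begin{enumerate}
\item \emph{(Existence and uniqueness)} For every $(u_{0},u_{1})\in V_{1}\times H$ there is a unique weak solution with $(u(0),u'(0))=(u_{0},u_{1})$. It is global, and belongs to $C^{0}(\re,V_{1})\cap C^{1}(\re,H)$.
\item \emph{(Energy identity)} The function $E(t):=E(u(t),u'(t))$ is of class $C^{1}$, and
\begin{equation}
E'=-\delta|u'|^{2}+\langle Ku+f,u'\rangle.
\label{energy}
\end{equation}
\item \emph{(Dependence on the data)} For every $T$, the map from the data to $(u,u')\in C^{0}([-T,T],V_{1}\times H)$ is continuous. On bounded sets of the energy space it is Lipschitz if data and solutions are measured in the norm $\|\cdot\|_{s}$. This is the energy norm when $\theta=1/2$.
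\item \emph{(Strong solutions)} If $f\in C^{1}(\re,H)$, $u_{1}\in V_{1}$ and $B^{2}u_{0}+D\Phi(u_{0})\in H$, then $u'\in L^{\infty}_{loc}(V_{1})$ and $u''\in L^{\infty}_{loc}(H)$.
\end{enumerate}
\end{thm}

\step{Long time behavior}

We call the equation \emph{dissipative} if $\delta>0$, if there are positive constants $c$ and $C$ such that
\begin{equation}
D\E(u)[u]\geq c\,\E(u)-C
\qquad\forall u\in V_{1},
\label{diss}
\end{equation}
and if $|Ku|^{2}/\E(u)\to 0$ as $|u|_{1}\to+\infty$.

Let $\St$ be the set of stationary points of $\E$. For $z\in\St$ we set $L_{z}:=B^{2}+D^{2}\Phi(z)$. We call $z$ \emph{nondegenerate} if $L_{z}$ is injective, and \emph{stable} if $L_{z}$ is positive definite.

\begin{thm}[Small external force]\label{thm:small}
In addition to the standard assumptions, suppose that $K=0$, that the equation is dissipative, and that all stationary points are nondegenerate.

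Then $\St$ is finite, and there are positive constants $\ep_{0}$ and $M_{0}$, not depending on $f$, such that the following statements hold if $\limsup_{t\to+\infty}|f(t)|\leq\ep_{0}$.
\begin{enumerate}
\item \emph{(Alternative)} For every solution $u$ there is a unique $z\in\St$, called the regime of $u$, such that
\begin{equation}
\limsup_{t\to+\infty}\|(u(t)-z,u'(t))\|_{1}\leq M_{0}\limsup_{t\to+\infty}|f(t)|.
\label{alt}
\end{equation}
\item \emph{(Asymptotic convergence)} If $u$ and $v$ have the same regime, then
$$\lim_{t\to+\infty}\|(u(t)-v(t),u'(t)-v'(t))\|_{s}=0.$$
\item \emph{(Stable regimes)} For each stable $z$, the data with regime $z$ form a nonempty open subset of $V_{1}\times H$.
\item \emph{(Unstable regimes)} The remaining data form a closed set, which is nonempty if at least two stationary points are stable.
\end{enumerate}
\end{thm}

\begin{thm}[Global attractor]\label{thm:attr}
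In addition to the standard assumptions, suppose that $\theta=1/2$, that the equation is dissipative, and that $f$ is constant.

Then (\ref{eq}) has a compact global attractor of finite fractal dimension in $V_{1}\times H$. The quantity $|v|_{1}+|B^{2}u+D\Phi(u)|$ is bounded as $(u,v)$ varies in the attractor.
\end{thm}

\step{Optimality}

Above $2/3$ the theory breaks down already for (\ref{duffing}) with $\lambda=0$. In that case $\E$ is convex, and the origin is the only stationary point and is stable.

\begin{thm}[Counterexample above order $2/3$]\label{thm:counter}
Let $\theta\in(2/3,1]$ and $\delta\in\re$. There exist $H$ and $B$ as above, and a nonnegative self-adjoint operator $A$ satisfying (\ref{form}), with the following property.

For every $\ep>0$ there is a continuous $f:\re\to H$, with $|f(t)|\leq\ep$ and support in $(0,1)$, for which
\begin{equation}
u''+\delta u'+B^{2}u+|A^{1/2}u|^{2}Au=f(t)
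\label{convex}
\end{equation}
has two distinct solutions in $C^{0}(\re,V_{1})\cap C^{1}(\re,H)$. Both have support in $(0,1)$, satisfy the energy identity, and have energy norm at most $\ep$.
\end{thm}

If we repeat this force with period~1, we can choose either of the two solutions in each interval $[n,n+1]$. We obtain a continuum of solutions with zero initial data, no two of which are asymptotic, even in $H$. Hence neither Theorem~\ref{thm:wp} nor Theorem~\ref{thm:small} extends to any $\theta>2/3$.

\step{Application to the cantilever}

Let $H:=L^{2}((0,1))$, let $V_{1}:=\{u\in H^{2}((0,1)):u(0)=u_{x}(0)=0\}$, and for $k\geq 1$ let
$$\lambda_{k}:=(k-1/2)^{2}\pi^{2},
\qquad
\varphi_{k}(x):=\sqrt{2/\lambda_{k}}\,\left(1-\cos(\sqrt{\lambda_{k}}\,x)\right).$$

\begin{thm}[The beam with a free end]\label{thm:beam}
Consider problem (\ref{beam})--(\ref{bc}) with real parameters $\delta$, $\lambda$, $\beta$, and with $f\in C^{0}(\re,H)$.
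\begin{enumerate}
\item Weak solutions exist globally, are unique, satisfy the energy identity, and are locally Lipschitz functions of the data in $V_{1}\times H$. If $f\in C^{1}(\re,H)$, $u_{1}\in V_{1}$, and $u_{0}\in H^{4}$ satisfies (\ref{bc}), then $u\in L^{\infty}_{loc}(H^{4})$ and (\ref{bc}) holds in the classical sense.
\item If $\delta>0$ and $f$ does not depend on time, there is a compact global attractor. It has finite fractal dimension and is bounded in $H^{4}\times H^{2}$.
\item If $\delta>0$, $\beta=0$, and $\lambda$ is none of the $\lambda_{k}$, then Theorem~\ref{thm:small} applies with $s=1$ and
$$\St=\{0\}\cup\left\{\pm\sqrt{\lambda-\lambda_{k}}\,\varphi_{k}:\lambda_{k}<\lambda\right\}.$$
For $\lambda>\lambda_{1}$ the stable points are the two with $k=1$.
\end{enumerate}
\end{thm}

For $\lambda\in(\lambda_{1},\lambda_{2})$, statement~(3) is the full analogue for the cantilever of the main theorem of~\cite{GGH2}.

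\begin{rmk}
The potential $\frac14(\int_{\Omega}|\nabla u|^{2}-\lambda)^{2}$ of a Berger plate has order $1/2$ on every bounded Lipschitz domain, also when part of the boundary is free. The reason is the same as in section~\ref{sec:concrete}. For the beam, a distributed magnetic energy $\int_{0}^{1}W(x,u,u_{x})\,dx$ with $W$ smooth and nonnegative has order $7/12$, because $V_{7/12}\subseteq H^{7/6}\subseteq W^{1,3}$. Theorem~\ref{thm:wp} covers both examples.
\end{rmk}

\section{Auxiliary results}\label{sec:aux}

The standard assumptions are in force until the end of section~\ref{sec:long}. The letters $c$ and $C$ denote positive constants that may change from line to line.

The first result is the core of the paper. It concerns arbitrary weak solutions, for which no energy identity is yet known.

\begin{prop}[Difference of two solutions]\label{prop:diff}
Let $z\in V_{1}$, and let $R$ and $\eta$ satisfy $|z|_{1}\leq R$ and $0<\eta\leq R$. Let $u$ and $v$ be weak solutions to (\ref{eq}) such that, in $[t_{0},t_{1}]$,
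$$\|(u-z,u')\|_{1}\leq\eta,
\qquad
\|(v-z,v')\|_{1}\leq\eta.$$
Set $N_{\alpha}(t):=\|(u(t)-v(t),u'(t)-v'(t))\|_{\alpha}$. Then for $t\in[t_{0},t_{1}]$
\begin{equation}
N_{s}(t)\leq Ce^{-\delta(t-t_{0})/2}N_{s}(t_{0})+C\int_{t_{0}}^{t}e^{-\delta(t-\tau)/2}\left\{(\eta+\|K\|)N_{\theta}(\tau)+N_{0}(\tau)\right\}d\tau,
\label{diff}
\end{equation}
where $C$ depends only on $R$, $\Phi$, $\theta$ and $\delta$.
\end{prop}

The other two results are proved after Theorem~\ref{thm:wp}.

\begin{prop}[Ultimate bound]\label{prop:bound}
If the equation is dissipative, there is $\ep>0$ such that $W:=E+\ep\langle u,u'\rangle$ satisfies, along every solution,
$$E/2\leq W\leq 2E,
\qquad
W'\leq-cW+C(1+|f|^{2}).$$
\end{prop}

\begin{prop}[A strict Lyapunov function]\label{prop:lyap}
Under the assumptions of Theorem~\ref{thm:small}, the set $\St$ is finite and nonempty. Let $d(u,v):=\min_{z\in\St}\|(u-z,v)\|_{1}$, and let $R>\max_{z\in\St}|z|_{1}$. On the closed ball $\mathcal{B}_{R}$ of radius $R$ in $V_{1}\times H$ there is a continuous function $G$ with the following properties.
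\begin{enumerate}
\item $|G(u,v)-\E(z)|\leq C\|(u-z,v)\|_{1}^{2}$ for every $z\in\St$.
\item If $z$ is stable, then $G(u,v)-\E(z)\geq c\|(u-z,v)\|_{1}^{2}$ near $(z,0)$.
\item Along any solution that lies in $\mathcal{B}_{R}$, the function $G$ is locally Lipschitz in time, and almost everywhere
\begin{equation}
G'\leq-c\,d(u,u')^{2}+C|f|^{2}.
\label{lyap}
\end{equation}
\end{enumerate}
\end{prop}

\section{A linear estimate for non-commuting operators}\label{sec:linear}

Let $\dy:=\{1,2,4,8,\ldots\}$. In this section $\|Q\|$ is the norm of $Q$ as a bilinear form on $V_{\theta}$.

\begin{lemma}\label{lemma:lin}
For $t\in[t_{0},t_{1}]$ and $\mu\in\dy$, let $Q(t)$ and $Q_{\mu}(t)$ be symmetric forms on $V_{\theta}$ with norm at most $M$. As operators from $V_{1}$ to $V_{-1}$, let $Q$ be continuous and $Q_{\mu}$ of class $C^{1}$ in $t$. Assume that $B^{2}+Q_{\mu}\geq\frac12B^{2}$, and that for every $t$
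$$\sum_{\mu\in\dy}a_{\mu}^{2}\leq\eta^{2},
\qquad\text{where}\quad
a_{\mu}:=\mu^{1-\theta}\|Q-Q_{\mu}\|+\mu^{-\theta}\|Q_{\mu}'\|.$$
Let $r$ be a weak solution to $r''+B^{2}r+Qr=g$, with $g\in L^{\infty}(H)$, and set $N_{\alpha}:=\|(r,r')\|_{\alpha}$. Then, with $C$ depending only on $M$ and $\theta$,
\begin{equation}
N_{s}(t)\leq CN_{s}(t_{0})+C\int_{t_{0}}^{t}\left(\eta N_{\theta}+N_{0}+|g|\right)d\tau.
\label{lin}
\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{lemma:lin}}

\step{Resolvents}

Omitting the dependence on $\mu$ and $t$, we set
$$L:=B^{2}+Q_{\mu},
\qquad
T:=(L+\mu^{2})^{-1},
\qquad
J:=I-\mu^{2}T=LT=TL.$$
Let $T_{0}$ and $J_{0}$ be the same operators with $B^{2}$ in place of $L$.

If $x=Th$, then $\frac12|x|_{1}^{2}+\mu^{2}|x|^{2}\leq\langle h,x\rangle$. Moreover $|x|_{b}^{2}\leq\mu^{2b-2}(|x|_{1}^{2}+\mu^{2}|x|^{2})$ for $b\in[0,1]$. It follows that
\begin{equation}
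|Th|_{b}\leq C\mu^{a+b-2}|h|_{-a}
\qquad\forall a,b\in[0,1].
\label{res1}
\end{equation}
The identity $T=T_{0}-TQ_{\mu}T_{0}$ then gives, for $b\in[0,1]$,
\begin{equation}
|(T-T_{0})h|_{b}\leq C\mu^{\theta+b-2}|T_{0}h|_{\theta},
\qquad
|Th|_{\theta}\leq C|T_{0}h|_{\theta}.
\label{res2}
\end{equation}
We also have
\begin{equation}
|T_{0}h|_{\theta}\leq\mu^{-2}|h|_{\theta},
\qquad
|T_{0}h|_{\theta}\leq\mu^{-1}|h|_{\theta-1}.
\label{res3}
\end{equation}
In particular, $\mu^{2}T$ and $J$ are uniformly bounded on $V_{\theta}$.

\step{The modified energy}

For $(p,q)\in V_{1}\times H$ we define
$$F_{\mu}(p,q):=|Jp|^{2}+L[Tq,Tq],
\qquad
F(p,q):=\|(p,q)\|_{0}^{2}+\sum_{\mu\in\dy}\mu^{2s}F_{\mu}(p,q).$$
We claim that
\begin{equation}
c\|(p,q)\|_{s}^{2}\leq F(p,q)\leq C\|(p,q)\|_{s}^{2}.
\label{equiv}
\end{equation}

For $0<\alpha<4$ and $\omega\geq 1$, the sum $\sum_{\mu\in\dy}\mu^{\alpha}(\omega^{2}+\mu^{2})^{-2}$ lies between two positive multiples of $\omega^{\alpha-4}$. Let $F_{\mu}^{0}:=|J_{0}p|^{2}+|T_{0}q|_{1}^{2}$. We expand in eigenvectors of $B$. The choice $\alpha=2s$ shows that $\sum\mu^{2s}F_{\mu}^{0}$ is equivalent to $\|(p,q)\|_{s}^{2}$. The choice $\alpha=2s+\theta=4-3\theta$ shows that
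\begin{equation}
\sum_{\mu\in\dy}\mu^{2s+\theta}|T_{0}q|_{\theta}^{2}\leq C|q|_{-\theta/2}^{2}\leq C|q|_{s-1}|q|_{\theta-1}.
\label{square}
\end{equation}

By (\ref{res2}) and (\ref{res3}),
$$|(J-J_{0})p|+|(T-T_{0})q|_{1}\leq C\mu^{\theta-2}\|(p,q)\|_{\theta}.$$
Since $\theta\leq s$, we deduce that
$$\mu^{2s}F_{\mu}\leq C\mu^{2s}F_{\mu}^{0}+C\mu^{-2\theta}\|(p,q)\|_{s}^{2},$$
and the same inequality holds with $F_{\mu}$ and $F_{\mu}^{0}$ exchanged. Summing the first inequality gives the upper bound in (\ref{equiv}).

For the lower bound we use the exchanged inequality when $\mu>\mu_{0}$, and the bound $F_{\mu}^{0}\leq\|(p,q)\|_{0}^{2}$ when $\mu\leq\mu_{0}$. If $\mu_{0}$ is large, the term $C\sum_{\mu>\mu_{0}}\mu^{-2\theta}\|(p,q)\|_{s}^{2}$ can be absorbed, and (\ref{equiv}) follows.

\step{Time derivative}

Let $x:=Tr'$ and $y:=Jr$, so that $F_{\mu}(r,r')=|y|^{2}+L[x,x]$. The functions $x$ and $y$ are Lipschitz with values in $V_{1}$ and $H$, respectively. From $T'=-TQ_{\mu}'T$ and the equation we obtain
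$$y'=Lx+\mu^{2}TQ_{\mu}'Tr,
\qquad
x'=-y-TQ_{\mu}'x+T(Q_{\mu}-Q)r+Tg.$$
Since $L[x,Th]=\langle h,Jx\rangle$, it follows that
\begin{equation}
\frac{d}{dt}F_{\mu}=Q_{\mu}'[x,x-2Jx]+2\mu^{2}Q_{\mu}'[Tr,Ty]+2(Q_{\mu}-Q)[r,Jx]+2L[x,Tg].
\label{deriv}
\end{equation}

We multiply by $\mu^{2s}$ and estimate the four terms. Let $b_{\mu}:=\mu^{s}F_{\mu}(r,r')^{1/2}$, so that $\sum b_{\mu}^{2}\leq CN_{s}^{2}$. We recall that $s+2\theta-2=0$.
\begin{itemize}
\item By (\ref{res2}), the first term is at most $Ca_{\mu}\mu^{2s+\theta}|T_{0}r'|_{\theta}^{2}$. By (\ref{square}), its sum over $\mu$ is at most $C\eta N_{\theta}N_{s}$.

\item We have $|\mu^{2}Tr|_{\theta}\leq C|r|_{\theta}$ and $|Ty|_{\theta}\leq C\mu^{\theta-2}|y|$. Hence the second term is at most $C\mu^{s+2\theta-2}a_{\mu}b_{\mu}|r|_{\theta}=Ca_{\mu}b_{\mu}|r|_{\theta}$, and its sum is at most $C\eta N_{\theta}N_{s}$.

\item By (\ref{res1}), $|Jx|_{\theta}=|TLx|_{\theta}\leq C\mu^{\theta-1}F_{\mu}^{1/2}$. Hence the third term is also at most $Ca_{\mu}b_{\mu}|r|_{\theta}$.

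\item The last term is at most $2b_{\mu}\mu^{s}F_{\mu}(0,g)^{1/2}$. By (\ref{equiv}), its sum is at most $CN_{s}|g|$.
\end{itemize}
Finally,
$$(N_{0}^{2})'=2\langle g-Qr,B^{-2}r'\rangle\leq CN_{s}(|g|+N_{0}).$$

\step{Conclusion}

We integrate these inequalities for finitely many $\mu$, and then let the number of terms tend to infinity. By (\ref{equiv}) we obtain
$$N_{s}(t)^{2}\leq CN_{s}(t_{0})^{2}+C\int_{t_{0}}^{t}N_{s}\left(\eta N_{\theta}+N_{0}+|g|\right)d\tau.$$
Applying this at all times in $[t_{0},t]$ and dividing by the supremum of $N_{s}$ on that interval, we get (\ref{lin}).\qed

\subsection{Proof of Proposition~\ref{prop:diff}}

For $\xi\in[0,1]$ let $w_{\xi}:=\xi u+(1-\xi)v-z$, and set
$$Q:=\kappa I+\int_{0}^{1}D^{2}\Phi(z+w_{\xi})\,d\xi,
\qquad
Q_{\mu}:=\kappa I+\int_{0}^{1}D^{2}\Phi(z+P_{\mu}w_{\xi})\,d\xi.$$
All the arguments of $D^{2}\Phi$ have norm at most $2R$ in $V_{1}$. Since $\theta<1$, we can choose $\kappa$ so large that $B^{2}+Q_{\mu}\geq\frac12B^{2}$. The function $r:=e^{\delta t/2}(u-v)$ solves
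$$r''+B^{2}r+Qr=(K+\kappa+\delta^{2}/4)r.$$

The bound on $D^{3}\Phi$ gives
\begin{align*}
\|Q-Q_{\mu}\|&\leq C|(I-P_{\mu})(u-z)|_{\theta}+C|(I-P_{\mu})(v-z)|_{\theta},\\
\|Q_{\mu}'\|&\leq C|P_{\mu}u'|_{\theta}+C|P_{\mu}v'|_{\theta}.
\end{align*}
Expanding in eigenvectors and summing geometric series, we find
$$\sum_{\mu\in\dy}\mu^{2-2\theta}|(I-P_{\mu})h|_{\theta}^{2}\leq C|h|_{1}^{2},
\qquad
\sum_{\mu\in\dy}\mu^{-2\theta}|P_{\mu}h|_{\theta}^{2}\leq C|h|^{2}.$$
Therefore Lemma~\ref{lemma:lin} applies with $C\eta$ in place of $\eta$. Since $\|(r,r')\|_{\alpha}$ is equivalent to $e^{\delta t/2}N_{\alpha}$, estimate (\ref{lin}) yields (\ref{diff}).\qed

\section{Proof of Theorem~\ref{thm:wp}}\label{sec:wp}

Weak convergence in $V_{1}$ implies strong convergence in $V_{\theta}$, and hence convergence of $\Phi$, of $D\Phi$ in $V_{-\theta}$, and of $Ku$ in $H$. We use this fact repeatedly.

\step{Existence and uniqueness}

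Given data $(u_{0},u_{1})$ at a time $t_{0}$, let $u^{n}(t)\in P_{n}H$ solve the ordinary differential equation obtained by applying $P_{n}$ to (\ref{eq}), with data $(P_{n}u_{0},P_{n}u_{1})$. These functions satisfy (\ref{energy}), and hence $|E'|\leq C(E+|f|^{2})$. So they are global, and uniformly bounded in the energy space on bounded time intervals.

By Ascoli's theorem, along a subsequence $(u^{n},(u^{n})')$ converges locally uniformly in $V_{\theta}\times V_{-1}$, and therefore weakly in $V_{1}\times H$ at each time. The limit is a global weak solution.

Since $N_{0}\leq N_{\theta}\leq N_{s}$, Proposition~\ref{prop:diff} with $z=0$ and Gronwall's lemma give forward uniqueness, and the Lipschitz estimate in statement~(3). Reversing time only changes the sign of $\delta$, so both hold backward as well.

\step{Energy identity and continuity}

Set
\begin{align*}
\widetilde{E}(u,v)&:=E(u,v)+\tfrac{\delta}{2}\langle u,v\rangle,\\
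h(t,u,v)&:=\delta\Phi(u)-\tfrac{\delta}{2}D\Phi(u)[u]+\langle Ku+f(t),v+\tfrac{\delta}{2}u\rangle.
\end{align*}
A direct computation shows that the approximations satisfy $\widetilde{E}'+\delta\widetilde{E}=h$. Both $h$ and $\widetilde{E}-\frac12\|\cdot\|_{1}^{2}$ are sequentially weakly continuous on $V_{1}\times H$. Therefore the limit satisfies
\begin{equation}
e^{\delta t}\widetilde{E}(t)\leq e^{\delta t_{0}}\widetilde{E}(t_{0})+\int_{t_{0}}^{t}e^{\delta\tau}h(\tau,u,u')\,d\tau
\label{ineq}
\end{equation}
for every $t$, on either side of $t_{0}$.

By uniqueness, $u$ is also the solution constructed from its own data at time $t$. So we may exchange $t$ and $t_{0}$, and (\ref{ineq}) is an equality. This has three consequences.
\begin{itemize}
\item The norm $\|(u,u')\|_{1}$ is continuous. Hence $(u,u')$ is strongly continuous.
\item The approximations converge in the energy norm at each time. Hence (\ref{energy}), in integral form, passes to the limit by dominated convergence.
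\item Let $v^{k}$ be solutions whose data converge to those of $u$, and let $t_{k}\to t$. By the Lipschitz estimate and the energy bound, $(v^{k},(v^{k})')(t_{k})$ converges weakly to $(u,u')(t)$. By the equality in (\ref{ineq}), the norms converge too. This proves the continuity in statement~(3).
\end{itemize}

\step{Strong solutions}

The assumption on $u_{0}$ implies $u_{0}\in V_{2-\theta}$. Consequently
$$\left|P_{n}\left(D\Phi(u_{0})-D\Phi(P_{n}u_{0})\right)\right|\leq Cn^{\theta}|(I-P_{n})u_{0}|_{\theta}\leq Cn^{3\theta-2}|u_{0}|_{2-\theta}\leq C,$$
and $(u^{n})''(0)$ is bounded in $H$.

Fix a bounded time interval, let $v:=(u^{n})'$, and choose $\kappa$ so large that
$$E_{1}:=|v'|^{2}+|v|_{1}^{2}+D^{2}\Phi(u^{n})[v,v]+\kappa|v|^{2}\geq|v'|^{2}+\tfrac12|v|_{1}^{2}.$$
Differentiating the equation, we find
$$E_{1}'=-2\delta|v'|^{2}+D^{3}\Phi(u^{n})[v,v,v]+2\langle Kv+\kappa v+f',v'\rangle.$$
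Now $|v|_{\theta}^{3}\leq|v|_{2/3}^{3}\leq|v|\,|v|_{1}^{2}$, and $|v|$ is bounded. Hence $|E_{1}'|\leq C(1+E_{1})$, with $C$ independent of $n$. Statement~(4) follows by letting $n\to+\infty$.\qed

\section{Proof of the results on long time behavior}\label{sec:long}

If $X\in L^{\infty}(V_{1})$ is Lipschitz with values in $H$, and $u$ is a solution, then $\langle X,u'\rangle$ is locally Lipschitz with derivative $\langle X',u'\rangle+\langle u'',X\rangle$. To see this, apply $P_{\mu}$ to $X$, integrate, and let $\mu\to+\infty$.

\subsection{Proof of Proposition~\ref{prop:bound}}

By (\ref{energy}) and the previous remark,
$$W'=-(\delta-\ep)|u'|^{2}-\ep D\E(u)[u]-\ep\delta\langle u,u'\rangle+\langle Ku+f,u'+\ep u\rangle.$$
We use (\ref{diss}), Young's inequality, and $|u|^{2}\leq 2\E(u)$. For small $\ep$ we obtain $E/2\leq W\leq 2E$ and
$$W'\leq-\tfrac{\delta}{4}|u'|^{2}-c\,\ep\,\E(u)+C\left(1+|Ku|^{2}+|f|^{2}\right).$$
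The term $|Ku|^{2}$ is absorbed because it is $o(\E(u))$.\qed

\subsection{Proof of Proposition~\ref{prop:lyap}}

The set $\St$ contains the minimizers of $\E$, and it is bounded by (\ref{diss}). It is compact because $z=-B^{-2}D\Phi(z)$ is bounded in $V_{2-\theta}$.

Each $L_{z}$ defines a self-adjoint operator in $H$, bounded from below, with compact resolvent and form domain $V_{1}$. Being injective, it is an isomorphism from $V_{1}$ to $V_{-1}$. By the inverse function theorem $\St$ is discrete, and therefore finite.

We construct a bounded map $X:\{|u|_{1}\leq R\}\to V_{1}$, Lipschitz when both domain and range carry the norm of $H$, such that
\begin{equation}
|X(u)|\leq Cd(u,0),
\qquad
D\E(u)[X(u)]\geq c\,d(u,0)^{2}.
\label{field}
\end{equation}

\step{Near a stationary point}

Let $\Sigma_{z}$ be the sign of $L_{z}$. It differs from the identity by a finite rank operator, and is bounded both on $H$ and on $V_{1}$. For $w:=u-z$ we set $X_{z}(u):=\Sigma_{z}w$. By Taylor's formula,
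$$D\E(u)[X_{z}(u)]\geq L_{z}[w,\Sigma_{z}w]-C|w|_{\theta}^{2}|w|_{1}\geq(c-C|w|_{\theta})|w|_{1}^{2}.$$
Since $|w|_{\theta}\leq C|w|^{1-\theta}$, there is $\rho>0$ such that the right-hand side is at least $c|w|_{1}^{2}$ when $|w|\leq 2\rho$. We take $\rho$ so small that the sets $\{|u-z|\leq 2\rho\}$ are disjoint.

\step{Away from stationary points}

If $|u|_{1}\leq R$ and $|u-z|\geq\rho$ for all $z\in\St$, then $|D\E(u)|_{-1}\geq c_{0}>0$. Otherwise a weak limit would be a stationary point outside $\St$. We set
$$X_{\infty}(u):=u+B^{-2}D\Phi(P_{\mu}u).$$
This map is Lipschitz in the norm of $H$, and $|X_{\infty}(u)-B^{-2}D\E(u)|_{1}\leq C\mu^{\theta-1}$. We fix $\mu$ so large that $D\E(u)[X_{\infty}(u)]\geq c_{0}^{2}/2$ in this region.

\step{Conclusion}

Let $X:=X_{z}$ where $|u-z|\leq\rho$, and $X:=X_{\infty}$ where $|u-z|\geq 2\rho$ for all $z$. In between we take the convex combination whose weights are affine in $|u-z|$. Then (\ref{field}) holds. Now let
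$$G(u,v):=E(u,v)+\ep\langle X(u),v\rangle.$$
Properties~(1) and~(2) follow from Taylor's formula when $\ep$ is small. Along a solution we have $|X(u)'|\leq C|u'|$, and
$$G'=-\delta|u'|^{2}+\langle f,u'\rangle+\ep\langle X(u)',u'\rangle+\ep\langle f-\delta u',X(u)\rangle-\ep D\E(u)[X(u)].$$
For small $\ep$, Young's inequality and (\ref{field}) give (\ref{lyap}).\qed

\subsection{Proof of Theorem~\ref{thm:small}}

By Proposition~\ref{prop:bound} there is $R>\max_{z\in\St}|z|_{1}$ such that all solutions lie eventually in $\mathcal{B}_{R}$ whenever $\limsup|f|\leq 1$. We apply Proposition~\ref{prop:lyap} with this $R$. The constants below do not depend on $f$, on the solution, or on $\ep_{0}\leq 1$, which is reduced finitely many times.

\step{Alternative}

Let $\limsup|f|<\eta\leq 2\ep_{0}$, and consider only large times, so that $|f|\leq\eta$. Let $I$ be the union of the closed intervals of radius $C_{1}\eta^{2}$ centered at the critical values of $\E$. If $C_{1}$ is large enough, property~(1) of $G$ and (\ref{lyap}) show that $G'\leq-\eta^{2}$ almost everywhere on the set where $G\notin I$. If $\ep_{0}$ is small, distinct intervals are disjoint.

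The function $G$ is bounded, so it cannot stay outside $I$ forever. It can leave an interval only downward, and then never returns to it. Hence $G$ stays eventually in one interval, and (\ref{lyap}) gives
$$\int_{t-1}^{t}d(u,u')^{2}\,d\tau\leq C\eta^{2}$$
for all large $t$.

For such a $t$ we can choose $\tau\in[t-1,t]$ and $z\in\St$ with $\|(u(\tau)-z,u'(\tau))\|_{1}\leq C\eta$. Let $w:=u(t)-z$. Since $\int_{t-1}^{t}|u'|\leq C\eta$, we have $|w|\leq C\eta$, and by (\ref{energy}) also $E(t)\leq\E(z)+C\eta^{2}$. On the other hand,
$$\E(z+w)-\E(z)\geq\tfrac12|w|_{1}^{2}-C|w|_{\theta}^{2}\geq\tfrac14|w|_{1}^{2}-C|w|^{2}.$$
Therefore $\|(u(t)-z,u'(t))\|_{1}\leq M_{0}\eta$ for a suitable $M_{0}$. If $\ep_{0}$ is small, then by continuity $z$ is unique, and independent of $t$ large and of $\eta$. Letting $\eta$ decrease to $\limsup|f|$, we obtain (\ref{alt}).

\step{Asymptotic convergence}

Let $u$ and $v$ have regime $z$. We apply Proposition~\ref{prop:diff} for large times with $\eta:=2M_{0}\ep_{0}$. Writing $\ell_{\alpha}:=\limsup_{t\to+\infty}N_{\alpha}(t)$, which is finite for $\alpha\leq 1$, we obtain
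\begin{equation}
\ell_{s}\leq C\eta\,\ell_{s}+C\ell_{0}.
\label{ls}
\end{equation}

For large times the difference $r:=u-v$ solves
$$r''+\delta r'+L_{z}r=g,
\qquad\text{with}\quad
|g|_{-1}\leq C\eta|r|_{\theta}.$$
On the positive spectral subspace of $L_{z}$, the homogeneous equation is exponentially stable in the norm $\|\cdot\|_{0}$. On the negative subspace, which has finite dimension, it is a system with no characteristic root on the imaginary axis. As $(r,r')$ is bounded, variation of constants gives
$$\ell_{0}\leq C\limsup_{t\to+\infty}|g(t)|_{-1}\leq C\eta\,\ell_{s}.$$
Together with (\ref{ls}), this forces $\ell_{s}=0$ when $\ep_{0}$ is small.

\step{Stable and unstable regimes}

Let $z$ be stable. In a small ball around $(z,0)$, the function $G-\E(z)$ is equivalent to $d^{2}$, and hence
$$G'\leq-c(G-\E(z))+C|f|^{2}.$$
Let $\mathcal{U}$ be the set of points of the ball where $G-\E(z)$ is less than a fixed small positive number. If $\ep_{0}$ is small, a solution that enters the open set $\mathcal{U}$ remains there as long as $|f|\leq 2\ep_{0}$.

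Choose $T$ such that $|f(t)|\leq 2\ep_{0}$ for $t\geq T$. For small $\ep_{0}$, it follows from (\ref{alt}) that a solution has regime $z$ if and only if it lies in $\mathcal{U}$ at some time $t\geq T$. This is an open condition on the data, by Theorem~\ref{thm:wp}. It is satisfied by the solution that passes through $(z,0)$ at time $T$. This proves statement~(3). Statement~(4) follows because the energy space is connected.\qed

\subsection{Proof of Theorem~\ref{thm:attr}}

We use the quasi-stability criterion of Chueshov and Lasiecka, in the following form~\cite[Section~3.4]{Chu}. Let $S_{t}$ be a continuous semigroup on a Banach space, with a bounded absorbing set. Suppose that on every bounded forward invariant set
$$\|S_{T}y_{1}-S_{T}y_{2}\|\leq\tfrac12\|y_{1}-y_{2}\|+n(\mathcal{K}y_{1}-\mathcal{K}y_{2})$$
for some $T>0$, some Lipschitz map $\mathcal{K}$ into a Banach space $Z$, and some compact seminorm $n$ on $Z$. Then $S_{t}$ has a compact global attractor of finite fractal dimension.

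An absorbing set is provided by Proposition~\ref{prop:bound}. On a bounded forward invariant set we apply (\ref{diff}) with $s=1$, together with $N_{1/2}\leq\ep N_{1}+C_{\ep}N_{0}$. For small $\ep$, Gronwall's lemma gives
\begin{equation}
N_{1}(t)\leq Ce^{-\delta(t-t_{0})/4}N_{1}(t_{0})+C\sup_{[t_{0},t]}N_{0}.
\label{quasi}
\end{equation}
Take $T$ large, let
$$Z:=C^{0}([0,T],V_{1}\times H)\cap C^{1}([0,T],H\times V_{-1}),$$
and let $\mathcal{K}$ map data to trajectories. This map is Lipschitz by Theorem~\ref{thm:wp} and the equation. The seminorm $\sup_{[0,T]}\|\cdot\|_{0}$ is compact on $Z$ by Ascoli's theorem. So the criterion applies.

Finally, let $u$ be a complete trajectory in the attractor. We apply (\ref{quasi}) to $u$ and $u(\cdot+h)$, and let $t_{0}\to-\infty$. Since $N_{0}\leq C|h|$, we obtain $N_{1}\leq C|h|$. Thus $(u',u'')$ is uniformly bounded in $V_{1}\times H$, and the last statement follows from the equation.\qed

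\section{The counterexample (proof of Theorem~\ref{thm:counter})}\label{sec:counter}

\step{Choice of the operators}

Condition (\ref{form}) becomes weaker as $\theta$ increases, so we may assume that $2/3<\theta\leq 3/4$. For $k\geq 1$ we set
$$\omega_{k}:=2^{k},
\qquad
\gamma_{k}:=\omega_{k}^{(3\theta-2)/8},
\qquad
\ep_{k}:=\gamma_{k}^{-4},$$
$$\nu_{k}^{2}:=\omega_{k}^{2}+\ep_{k}^{2}\omega_{k}^{2\theta},
\qquad
\Omega_{k}^{2}:=4\nu_{k}^{2}-3\ep_{k}^{2}\omega_{k}^{2\theta}.$$
We note that $\gamma_{k}\to+\infty$, that $\gamma_{k}^{8}\leq\omega_{k}^{1-\theta}$, and that $\nu_{k}/\omega_{k}\to 1$.

Let $H$ be the space of square summable sequences $u=(w_{k},x_{k},y_{k})_{k\geq 1}$ in $\re^{3}$. The operator $B$ multiplies $w_{k}$, $x_{k}$, $y_{k}$ by $\gamma_{k}$, $\Omega_{k}$, $\omega_{k}$, respectively. The operator $A$ is the block diagonal operator with quadratic form
$$a(u):=|A^{1/2}u|^{2}=\sum_{k\geq 1}\left\{(w_{k}+\omega_{k}^{\theta}x_{k})^{2}+\omega_{k}^{2\theta}y_{k}^{2}\right\}\leq 2|u|_{\theta}^{2}.$$
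We write $a(\cdot,\cdot)$ for the associated bilinear form.

The two functions $U\pm Y$ solve (\ref{convex}) with the same $f$ if and only if
\begin{align}
Y''+\delta Y'+B^{2}Y+(a(U)+a(Y))AY+2a(U,Y)AU&=0,\label{eqY}\\
U''+\delta U'+B^{2}U+(a(U)+a(Y))AU+2a(U,Y)AY&=f.\label{eqU}
\end{align}
We regard $U$ as a control in (\ref{eqY}), and (\ref{eqU}) as the definition of $f$. The aim is to drive a nonzero $Y$ to zero in finite time with a small $f$.

\step{Moves}

The function $Y$ will have only $y$-components. We denote them by $Y_{j}$, and we call $\rho_{j}:=|Y_{j}+iY_{j}'/\omega_{j}|$ the amplitude of mode $j$. Fix a large $k$, and drop the index $k$ from $\omega$, $\gamma$, $\ep$, $\nu$, $\Omega$. The symbols $o$ and $O$ refer to $k\to+\infty$, and are uniform with respect to the data.

A \emph{move} starts from a state in which only the modes $k$ and $k+1$ are present, with $\rho_{k}+\rho_{k+1}\leq\omega^{-2}$. It consists in choosing a smooth $U$ with compact support in a time interval, in such a way that $Y$ keeps only these two modes, and that throughout the interval
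\begin{equation}
|f|+\|(U,U')\|_{1}+\|(Y,Y')\|_{1}=O(\gamma^{-2}).
\label{move}
\end{equation}

In the next two proofs the interval starts at $t=0$, and we argue as long as $a(Y)\leq\omega^{-1}$. The estimates show that $\rho_{k}+\rho_{k+1}$ grows at most by a constant factor. So in fact $a(Y)=O(\omega^{-2})$, the restriction is never reached, and $Y$ satisfies (\ref{move}). We fix a smooth $\chi\geq 0$ with compact support in $(0,1)$ and integral~2.

\begin{lemma}[Transfer]\label{lemma:transfer}
Let $\{p,q\}=\{k,k+1\}$, and suppose that initially $\rho_{p}>0$ and $\rho_{q}\leq\omega^{-5}\rho_{p}$. Then a move of duration $1/\omega$ can bring $(Y_{q},Y_{q}')$ exactly to any prescribed state with amplitude at most $\omega^{-5}\rho_{p}$. This move multiplies $\rho_{p}$ by $1+o(1)$.
\end{lemma}

\begin{proof}
Let $\tau:=\omega t$, and denote $\tau$-derivatives by dots. For $l\in\{p,q\}$ we set
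$$m_{l}:=\omega_{l}/\omega\in\{1,2\},
\qquad
\widehat{Y}_{l}:=\omega_{l}^{\theta}Y_{l},
\qquad
\kappa_{l}:=2\omega_{l}^{2\theta}\omega^{-6}.$$
The only nonzero components of $U$ are the $y_{l}$-components, equal to $\omega^{-2}\omega_{l}^{-\theta}\phi_{l}(\tau)$, with $\phi_{l}$ bounded in $C^{2}$. Then $f$ and $\|(U,U')\|_{1}$ are $O(\omega^{-\theta})$, which gives (\ref{move}). Equation (\ref{eqY}) becomes
$$\ddot{\widehat{Y}}_{l}+m_{l}^{2}\widehat{Y}_{l}+\kappa_{l}\left(\phi_{p}\widehat{Y}_{p}+\phi_{q}\widehat{Y}_{q}\right)\phi_{l}=o(1)\left(|\widehat{Y}_{l}|+|\dot{\widehat{Y}}_{l}|\right).$$
Let $b$ be the initial value of $\omega_{p}^{\theta}\rho_{p}$. By Gronwall's lemma, $\widehat{Y}_{p}/b=\cos(m_{p}\tau+\alpha)+o(1)$ in $C^{1}([0,1])$, where $\alpha$ depends only on the initial state. This proves the claim about $\rho_{p}$.

For $\xi\in\mathbb{C}$ with $|\xi|\leq 1$, we choose
$$\phi_{p}:=\chi(\tau)\cos(m_{p}\tau+\alpha),
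\qquad
\phi_{q}:=\chi(\tau)\operatorname{Re}\left(\xi e^{-im_{q}\tau}\right).$$
Let $v:=\widehat{Y}_{q}/(\kappa_{q}b)$. Since $\omega^{-5}=o(\kappa_{q})$, both the initial state of $v$ and its prescribed final state are $o(1)$. By Gronwall's lemma again, $v$ is bounded in $C^{1}$, and
$$\ddot{v}+m_{q}^{2}v=-\chi^{2}\cos^{2}(m_{p}\tau+\alpha)\operatorname{Re}\left(\xi e^{-im_{q}\tau}\right)+o(1).$$
Hence at $\tau=1$ we have $e^{im_{q}}(v+i\dot{v}/m_{q})=-(i/m_{q})\Lambda\xi+o(1)$, where
$$\Lambda\xi:=\int_{0}^{1}\chi^{2}\cos^{2}(m_{p}\tau+\alpha)\operatorname{Re}\left(\xi e^{-im_{q}\tau}\right)e^{im_{q}\tau}\,d\tau.$$
The map $\Lambda$ is real linear, and $\operatorname{Re}(\overline{\xi}\Lambda\xi)\geq c|\xi|^{2}$ uniformly in $\alpha$. So the final condition takes the form $\xi=\Psi(\xi)$, where $\Psi$ is continuous and uniformly $o(1)$ on the unit disk. Brouwer's theorem provides a solution.
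\end{proof}

\begin{lemma}[Squeezing]\label{lemma:squeeze}
From any starting state, there is a move of duration $3/\gamma$ that multiplies $\rho_{k}$ by $e^{-1}+o(1)$, and $\rho_{k+1}$ by $1+o(1)$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta$ with compact support in $(0,3)$, equal to~1 on $[1,2]$. Let $\tau:=\gamma t$, and for a phase $\varphi$ to be chosen let
$$Z:=\ep\,\zeta(\tau),
\qquad
\xi:=\frac{\gamma\nu}{\ep\,\omega^{2\theta}}\,\chi(\tau-1)\cos(2\nu t+\varphi).$$
Since $\gamma^{8}=\omega^{3\theta-2}$, we have $\xi=O(\gamma^{-3}\omega^{\theta-1})$, and in particular $\xi=o(\ep)$. The only nonzero components of $U$ are
$$w_{k}:=Z+\omega^{2\theta}\Omega^{-2}Z^{3},
\qquad
x_{k}:=-\omega^{\theta}\Omega^{-2}Z^{3}+\omega^{-\theta}\xi.$$
Then $w_{k}+\omega^{\theta}x_{k}=Z+\xi$, so that $a(U)=(Z+\xi)^{2}$. Moreover $a(U,Y)=0$ and $\|(U,U')\|_{1}=O(\gamma^{-3})$.

\emph{Size of the force.} Only two components of $f$ are nonzero. The $w_{k}$-component is $O(\gamma^{2}\ep)=O(\gamma^{-2})$. Since $Z=\ep$ on the support of $\xi$, the definition of $\Omega$ shows that the $x_{k}$-component equals
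$$\omega^{-\theta}\left(\xi''+\delta\xi'+4\nu^{2}\xi\right)+\omega^{\theta}\left(3\ep\xi^{2}+\xi^{3}\right)+\omega^{\theta}a(Y)(Z+\xi)-\omega^{\theta}\Omega^{-2}\left((Z^{3})''+\delta(Z^{3})'\right).$$
The first term is $O(\omega^{-\theta}\cdot\gamma\omega\cdot\gamma^{-3}\omega^{\theta-1})=O(\gamma^{-2})$. The second is $O(\gamma^{-10}\omega^{3\theta-2})=O(\gamma^{-2})$. The last two are $O(\omega^{\theta-2})$. Thus (\ref{move}) holds.

\emph{Effect on $Y$.} For $j\in\{k,k+1\}$, let $n_{j}:=(\omega_{j}^{2}+\omega_{j}^{2\theta}Z^{2})^{1/2}$. Equation (\ref{eqY}) reads
$$Y_{j}''+\delta Y_{j}'+\left\{n_{j}^{2}+\omega_{j}^{2\theta}\left(2\ep\xi+\xi^{2}+a(Y)\right)\right\}Y_{j}=0.$$
For $\tau\in[1,2]$ the frequencies $n_{j}$ are constant, with $n_{k}=\nu$ and $n_{k+1}=(2+o(1))\nu$. Let $\psi_{j}$ be the primitive of $n_{j}$ that equals $n_{j}t$ in that interval, and set
$$z_{j}:=e^{i\psi_{j}}\left(Y_{j}+iY_{j}'/n_{j}\right).$$
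At both ends of the move, $|z_{j}|=\rho_{j}$.

The quantities $\delta$, $n_{j}'/n_{j}$ and $\omega_{j}^{2\theta}(\xi^{2}+a(Y))/n_{j}$ are all $o(\gamma)$. Therefore
$$\frac{dz_{j}}{d\tau}=-ic_{j}\,\chi(\tau-1)\cos(2\nu t+\varphi)\left(z_{j}+e^{2i\psi_{j}}\overline{z}_{j}\right)+o(1)|z_{j}|,$$
where $c_{k}=1$ and $c_{k+1}$ is a bounded constant. In particular $|dz_{j}/d\tau|\leq C|z_{j}|$.

Expand the cosine into exponentials. All the resulting terms oscillate in $\tau$ with frequency at least $\nu/\gamma$, except one term for $j=k$. Since $\nu/\gamma\to+\infty$, an integration by parts shows that the oscillating terms contribute $o(1)|z_{j}(0)|$. By Gronwall's lemma, $z_{j}$ differs by $o(1)|z_{j}(0)|$ from the solution with the same initial value of
$$\frac{dz_{k}}{d\tau}=-\frac{i}{2}\,\chi(\tau-1)e^{-i\varphi}\,\overline{z}_{k},
\qquad
\frac{dz_{k+1}}{d\tau}=0.$$
We choose $\varphi$ so that $ie^{-i\varphi}\overline{z}_{k}(0)=z_{k}(0)$. Then the solution of the first equation remains a real multiple of $z_{k}(0)$, and at $\tau=3$ it equals $e^{-1}z_{k}(0)$.
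\end{proof}

\step{Passing from one mode to the next}

Suppose that only mode $k$ is present, with amplitude $\rho\in(0,\omega_{k}^{-3}]$, and that $k$ is large. We perform the following moves.
\begin{itemize}
\item By Lemma~\ref{lemma:transfer} with $p=k$, we give mode $k+1$ the amplitude $\omega_{k}^{-5}\rho$. Now $\rho_{k}/\rho_{k+1}\leq 2^{5k+1}$.
\item We apply Lemma~\ref{lemma:squeeze} exactly $10k+1$ times. Each application divides $\rho_{k}/\rho_{k+1}$ by at least~2, so at the end $\rho_{k}\leq\omega_{k}^{-5}\rho_{k+1}$.
\item By Lemma~\ref{lemma:transfer} with $p=k+1$, we bring mode $k$ exactly to rest.
\end{itemize}
At the start of each move we have $\rho_{k}+\rho_{k+1}\leq 3\rho\leq\omega_{k}^{-2}$, as required. At the end only mode $k+1$ is present, and
$$0<\rho_{k+1}\leq(1+o(1))^{10k+2}\,\omega_{k}^{-5}\rho\leq\omega_{k}^{-4}\rho\leq\omega_{k+1}^{-3}.$$
Hence the procedure can be repeated at level $k+1$. Its duration at level $k$ is $O(k/\gamma_{k})$, which is summable.

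\step{Conclusion}

We start at $t=1/2$ with $Y_{k_{0}}=\omega_{k_{0}}^{-3}$, with zero velocity, and with all other modes at rest. We run the procedure for all $k\geq k_{0}$. If $k_{0}$ is large, it ends at a time $T_{+}<1$. The same construction with $-\delta$ in place of $\delta$, read backward in time, defines $U$ and $Y$ on an interval $(T_{-},1/2]$ with $T_{-}>0$.

Near each junction $U$ vanishes identically. Therefore $U$, $Y$ and $f$ are smooth and locally finite dimensional in $(T_{-},T_{+})$. By (\ref{move}), the force and the energy norms of $U$ and $Y$ are as small as we like when $k_{0}$ is large, and they tend to zero as $t\to T_{\pm}$.

We extend all three functions by zero. Then $f$ is continuous, and $U\pm Y$ are solutions to (\ref{convex}) in $C^{0}(\re,V_{1})\cap C^{1}(\re,H)$. They are distinct because $Y(1/2)\neq 0$. The energy identity holds away from $T_{\pm}$, and hence everywhere by continuity.\qed

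\section{The concrete case (proof of Theorem~\ref{thm:beam})}\label{sec:concrete}

Let $B^{2}$ be the self-adjoint operator associated with the form $\int_{0}^{1}u_{xx}^{2}\,dx$ on $V_{1}$. It has compact inverse, and $B\geq 1$ because $|u|\leq|u_{x}|\leq|u_{xx}|$ on $V_{1}$. Interpolating the inclusions $H\subseteq L^{2}$ and $V_{1}\subseteq H^{2}$, we obtain $|u_{x}|\leq C|u|_{1/2}$. Therefore
$$\Phi(u):=\tfrac14\left(|u_{x}|^{2}-\lambda\right)^{2},
\qquad
Ku:=-\beta u_{x}$$
satisfy the standard assumptions with $\theta=1/2$ and $s=1$.

Equation (\ref{eq}) is the weak formulation of (\ref{beam})--(\ref{bc}). Indeed, integration by parts shows that $B^{2}u+D\Phi(u)\in H$ if and only if $u$ belongs to $H^{4}$ and satisfies (\ref{bc}). In that case
$$B^{2}u+D\Phi(u)=u_{xxxx}+\left(\lambda-|u_{x}|^{2}\right)u_{xx}.$$
So statement~(1) follows from Theorem~\ref{thm:wp}.

If $\delta>0$ the equation is dissipative, because
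$$D\E(u)[u]=|u|_{1}^{2}+\left(|u_{x}|^{2}-\lambda\right)|u_{x}|^{2}\geq\E(u)-C$$
and $|Ku|^{2}\leq\beta^{2}(|\lambda|+2\Phi(u)^{1/2})$. So statement~(2) follows from Theorem~\ref{thm:attr}.

It remains to find the stationary points. The derivatives $\varphi_{k}'=\sqrt{2}\sin(\sqrt{\lambda_{k}}\,x)$ are an orthonormal basis of $L^{2}$, and an orthogonal basis of $\{v\in H^{1}:v(0)=0\}$. Hence the $\varphi_{k}$ are an orthogonal basis of $V_{1}$, and for $u=\sum c_{k}\varphi_{k}$ we have
$$\E(u)=\frac12\sum_{k}\lambda_{k}c_{k}^{2}+\frac14\Big(\sum_{k}c_{k}^{2}-\lambda\Big)^{2}.$$
At a stationary point, $c_{k}(\lambda_{k}-\lambda+\sum_{j}c_{j}^{2})=0$ for every $k$. Since the $\lambda_{k}$ are distinct, at most one coefficient is nonzero, and $\St$ is as stated.

In these coordinates the second differential is diagonal at every stationary point. At the origin its entries are $\lambda_{j}-\lambda$. At $\pm\sqrt{\lambda-\lambda_{k}}\,\varphi_{k}$ they are $\lambda_{j}-\lambda_{k}$ for $j\neq k$, and $2(\lambda-\lambda_{k})$ for $j=k$. No entry vanishes. When $\lambda>\lambda_{1}$, the entries are all positive exactly at the two points with $k=1$. Statement~(3) now follows from Theorem~\ref{thm:small}.\qed

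\end{document}
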